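\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\bR}{\mathbf R}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of nonlinear Landau damping near the Poisson equilibrium in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Nguyen, Wei and Zhang on small neutral perturbations of the equilibrium $\mu(v)=\pi^{-2}(1+|v|^2)^{-2}$ of the unscreened Vlasov--Poisson system in $\R^3$. The velocity moments of the source are compared pointwise with the Poisson kernel, and every dispersive integral is then evaluated by the semigroup law of that kernel. No frequency decomposition is used. The argument also reduces the loss in the decay rates to a logarithm and gains almost one power of time for the second derivatives of the field.
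\end{abstract}

\section{Introduction}

We consider the Vlasov--Poisson system on $\R^3_x\times\R^3_v$ for a particle distribution $\mu(v)+f(t,x,v)$, where $\mu(v)=\pi^{-2}\jb v^{-4}$ is the Poisson equilibrium and $\jb z=(1+|z|^2)^{1/2}$. The perturbation $f$, its density $\rho$ and the electric field $E$ solve
\begin{equation}\label{VP}
\begin{cases}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_v(\mu+f)=0,\qquad f|_{t=0}=f_0,\\
E=\nabla\Delta^{-1}\rho,\qquad \rho=\int_{\R^3}f\,dv.
\end{cases}
\end{equation}
By a solution we mean a $C^1$ solution whose field is continuous and is bounded in $L^2\cap W^{1,\infty}(\R^3)$ on bounded time intervals.

Nonlinear Landau damping was proved on the torus by Mouhot and Villani \cite{MV}. In the whole space with screened interactions it was proved by Bedrossian, Masmoudi and Mouhot \cite{BMM}. Lagrangian proofs in the spirit of Bardos and Degond \cite{BD} followed in \cite{HNR,HNX1,HNX2}.

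Without screening, the Penrose condition fails at low frequency. Ionescu, Pausader, Wang and Widmayer \cite{IPWW} proved that the Poisson equilibrium is nevertheless asymptotically stable. Nguyen, Wei and Zhang \cite{NWZ} then found a much shorter argument, with pointwise space-time decay, for localized perturbations of zero total charge. For later work see \cite{IN} on two dimensions and \cite{Max} on the Maxwellian.

The proof in \cite{NWZ} separates high and low frequencies and reduces the nonlinear terms to eight integrals in two time variables and one velocity variable, which are estimated region by region. The present proof is simpler in three respects.
\begin{itemize}
\item One identity replaces the eight integrals. A particle of velocity $v$ is deflected only by $O(\jb v^{-1})$. This turns the non-integrable weight $|v|^2|\nabla\mu|\lesssim\jb v^{-3}$ into $\mu$ itself, and averaging free transport against $\mu$ is the Poisson semigroup.
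\item One explicit homogeneous kernel describes the linear response at all frequencies. The force $E\rho$ need not be written in divergence form.
\item The estimates hold for a prescribed field. The solution is therefore obtained directly by iteration, without a local theory or a continuation argument.
\end{itemize}

\begin{theorem}\label{main}
There is $\epsilon_0>0$ with the following property. Let $f_0\in C^2$ satisfy $\iint f_0\,dxdv=0$ and
\[
[f_0]:=\sum_{j=0}^2\sup_{x,v}\jb{x,v}^{10}|\nabla^j_{x,v}f_0(x,v)|\le\epsilon_0 .
\]
Then \eqref{VP} has a unique global solution, and for all $t\ge0$ and $x\in\R^3$,
\begin{equation}\label{decay}
\jb{t,x}^3|E|+\jb{t,x}^4|\nabla E|+\jb t\jb{t,x}^4|\nabla^2E|\lesssim[f_0]\log(2+t).
\end{equation}
There is also $f_\infty\in C^{0,1}_{x,v}$ such that for all $t\ge0$ and $x,v\in\R^3$,
\begin{equation}\label{scat}
\jb v^5|f(t,x+tv,v)-f_\infty(x,v)|\lesssim[f_0]\int_t^\infty\frac{\jb s\log(2+s)}{\jb{s,x+sv}^3}\,ds.
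\end{equation}
In particular, for every $\kappa_0\in(0,1)$,
\begin{gather}
|E|+\jb{t,x}|\nabla E|+\jb{t,x}^{1+\kappa_0}|\nabla^2E|\lesssim_{\kappa_0}[f_0]\jb{t,x}^{-3+\kappa_0},\label{decay2}\\
\jb v^5|f(t,x+tv,v)-f_\infty(x,v)|\lesssim_{\kappa_0}[f_0]\int_t^\infty\jb\tau\jb{\tau,x+(\tau-t)v}^{-3+\kappa_0}d\tau.\label{scat2}
\end{gather}
\end{theorem}

Estimates \eqref{decay2} and \eqref{scat2} are the conclusions of \cite[Theorem 1.1]{NWZ}, with two remarks on the printed statement. First, \eqref{decay2} is printed there without a constant, but what is derived in \cite[Section 3]{NWZ} has an implicit constant, as here. Second, \eqref{scat2} is printed with $\tau$ in place of the factor $\jb\tau$. That form follows from \eqref{scat2} for every $t>0$, with the constant multiplied by $1+1/t$. It is false with a constant uniform as $t\to0$, as Lemma \ref{endpoint} shows.

The proof is based on the function
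\[
F(t,x,v)=f(t,x,v)+\nabla\mu(v)\cdot\int_0^tE(s,x-(t-s)v)\,ds,
\]
which is $f$ with its linear response removed. The idea of using the balance laws for the moments of $F$ to integrate by parts twice in time is due to \cite{NWZ}, and the explicit resolvent comes from \cite{IPWW}. The description of the characteristics and the change of variables that straightens them come from \cite{HNR}. As in \cite{NWZ}, we straighten only in the top-order term. The vector field $t\nabla_x+\nabla_v$ is standard, see \cite{S}. The gain of $\jb v^{-1}$ along fast trajectories is also a known fact, and appears in two dimensions in \cite[Lemma 3.3]{IN}. No result of these papers is assumed below.

\section{The field equation and the iteration setup}

In Sections 2 and 3 we \emph{translate time so that the data are given at $t=1$}. The weight $\jb{t,x}$ is then replaced by $r=|(t,x)|$. Implicit constants are absolute, and $\star$ is convolution in $x$. The Poisson kernel is
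\[
G_t(x)=t^{-3}\mu(x/t)=\frac{t}{\pi^2|(t,x)|^4},\qquad \widehat{G_t}(\xi)=e^{-t|\xi|}.
\]
It satisfies $|\nabla^kG_t|\lesssim t^{-k}G_t$ and the semigroup law
\begin{equation}\label{semi}
\int_{\R^3}G_s(x-(t-s)v)\,\mu(v)\,dv=G_{t-s}\star G_s(x)=G_t(x),\qquad 0<s<t.
\end{equation}

Let $E$ be a \emph{prescribed} curl-free field, small in the space $\mathcal X$ of Section 3. Let $f$ solve the first equation of \eqref{VP} with $f(1)=f_0$, and put $\rho=\int f\,dv$. We do not assume that $\dv E=\rho$. The integrations in this section are justified by Proposition \ref{moments}, whose proof uses only \eqref{semi}--\eqref{Rdef}.

\subsection{Decomposition of the distribution}

Fix $(t,x,v)$ and write $x_s=x-(t-s)v$ for $1\le s\le t$. The characteristic passing through $(x,v)$ at time $t$ is $(X_s,V_s)=(x_s+Y_s,v+W_s)$, where
\begin{equation}\label{YW}
Y_s=\int_s^t(\tau-s)E(\tau,X_\tau)\,d\tau,\qquad W_s=-\int_s^tE(\tau,X_\tau)\,d\tau.
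\end{equation}
Since $\mu+f$ is constant along characteristics, we have
\begin{equation}\label{fF}
f=f_0(X_1,V_1)+\mu(v+W_1)-\mu(v),\qquad F:=f+\nabla\mu(v)\cdot\int_1^tE(s,x_s)\,ds=F_1+F_2+F_3,
\end{equation}
with
\begin{equation}\label{Fi}
\begin{gathered}
F_1=f_0(X_1,V_1),\qquad F_2=\int_0^1(1-\lambda)\nabla^2\mu(v+\lambda W_1):W_1\otimes W_1\,d\lambda,\\
F_3=\nabla\mu(v)\cdot\int_1^t\big(E(s,x_s)-E(s,X_s)\big)\,ds.
\end{gathered}
\end{equation}
Put $v_0=1$ and $\partial_0=\partial_t$. The indices $a,b$ range over $0,\dots,3$, the index $i$ ranges over $1,2,3$, and repeated indices are summed. Define
\begin{equation}\label{Rdef}
\bR_{ab}(t,x)=\int v_av_bF\,dv,\qquad J_a(x)=\bR_{0a}(1,x)=\int v_af_0\,dv.
\end{equation}
Taking moments of $(\partial_t+v\cdot\nabla_x)F=-E\cdot\nabla_vf$ gives
\begin{equation}\label{laws}
\partial_a\bR_{a0}=0,\qquad\partial_a\bR_{ai}=E_i\rho.
\end{equation}
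Integrating the definition of $F$ in $v$, and then by parts, gives
\begin{equation}\label{dens}
\bR_{00}(t)=\rho(t)+\int_1^t(t-s)\,G_{t-s}\star\dv E(s)\,ds.
\end{equation}

We shall iterate the map
\begin{equation}\label{Ndef}
\N(E)(t)=Q(t)-\int_1^t\sin(t-s)\,G_{t-s}\star Q(s)\,ds,\qquad Q=\nabla\Delta^{-1}\bR_{00}.
\end{equation}
By \eqref{semi} and the identity $\int_0^\tau(\tau-\sigma)\sin\sigma\,d\sigma=\tau-\sin\tau$, the field $\N=\N(E)$ solves $\N(t)+\int_1^t(t-s)G_{t-s}\star\N(s)\,ds=Q(t)$. Apply $\nabla\Delta^{-1}$ to \eqref{dens} and compare. Since $E$ is curl-free, we find
\begin{equation}\label{fixed}
\nabla\Delta^{-1}\rho(t)=\N(E)(t)+\int_1^t(t-s)\,G_{t-s}\star(\N(E)-E)(s)\,ds.
\end{equation}
Thus a fixed point of $\N$ gives a solution of \eqref{VP}.

\subsection{Singular and residual parts of the field}

For $\tau\ge0$ and $(\tau,y)\neq0$ let
\[
H(\tau,y)=\frac1{\pi^2}\int_\tau^\infty\frac{y\,d\sigma}{|(\sigma,y)|^4}.
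\]
The field $H(\tau)$ is radial, and its divergence is $G_\tau$ for $\tau>0$ because $(\sigma,y)/|(\sigma,y)|^4$ is divergence-free in $\R^4\setminus\{0\}$. Hence $H(\tau)=\nabla\Delta^{-1}G_\tau$, while $H(0,y)=y/(4\pi|y|^3)$. As $H$ is smooth away from the origin and homogeneous of degree $-2$,
\begin{equation}\label{H}
|\nabla_{\tau,y}^jH(\tau,y)|\lesssim|(\tau,y)|^{-2-j},\qquad 0\le j\le4.
\end{equation}

Fix $t>1$ and put $h(s)=H(t-s)\star\bR_{00}(s)$, so that $\N(E)(t)=h(t)-\int_1^t\sin(t-s)h(s)\,ds$. For $s<t$, \eqref{laws} gives
\[
h'(s)=-(\partial_aH)(t-s)\star\bR_{0a}(s),\qquad
h''(s)=(\partial_a\partial_bH)(t-s)\star\bR_{ab}(s)-(\partial_iH)(t-s)\star(E_i\rho)(s).
\]
Since $|H|+\tau|\partial_aH|\lesssim|y|^{-2}$, dominated convergence shows that $h(s)\to h(t)$ and $(t-s)h'(s)\to0$ as $s\to t$. Integrating
\[
\frac d{ds}\big(\cos(t-s)h+\sin(t-s)h'\big)=\sin(t-s)(h+h'')
\]
over $[1,t)$, we obtain $\N(E)=E_{sing}+E_{re}$, where
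\begin{align}
E_{sing}(t)&=\cos(t-1)\,H(t-1)\star J_0-\sin(t-1)\,(\partial_aH)(t-1)\star J_a\notag\\
&\qquad-\int_1^t\sin(t-s)\,(\partial_iH)(t-s)\star(E_i\rho)(s)\,ds,\label{sing}\\
E_{re}(t)&=\int_1^t\sin(t-s)\,(\partial_a\partial_bH)(t-s)\star\bR_{ab}(s)\,ds.\label{re}
\end{align}

\section{Norms and the main propositions}

Set
\[
|E|_*=r^3|E|+r^4|\nabla E|+t\,r^4|\nabla^2E|,\qquad\|E\|=\sup_{t\ge1,\ x\in\R^3}t^{-1/4}|E|_*(t,x).
\]
Let $\mathcal X$ be the space of curl-free fields such that $E,\nabla E,\nabla^2E$ are continuous and $\|E\|<\infty$. We write
\[
\epsilon=[f_0]\le1,\qquad M=\|E\|,\qquad\Gamma=t\nabla_x+\nabla_v .
\]

\begin{proposition}\label{field}
There is $M_0\in(0,1)$ such that if $E\in\mathcal X$, $M\le M_0$ and $\iint f_0=0$, then $\N(E)\in\mathcal X$ and
\begin{equation}\label{Nest}
|\N(E)|_*\lesssim(\epsilon+M^2)(1+\log t).
\end{equation}
\end{proposition}

We deduce it from \eqref{sing}, \eqref{re} and the following bounds for the transport equation.

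\begin{proposition}\label{moments}
In the same setting, for $k=0,1,2$, the functions $\nabla^k\bR_{ab}$ are continuous and
\begin{gather}
|\Gamma^kf|+|\Gamma^kF|+t^{-1}|\nabla_vf|\lesssim(\epsilon+M)\jb v^{-6},\label{fest}\\
|\nabla^k\bR_{ab}(t,x)|\lesssim(\epsilon+M^2)\,t^{-k}G_t(x).\label{Rest}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{field}]
By \eqref{Ndef} and Proposition \ref{moments}, $\N(E)$ is curl-free and has the required continuity. Let $k\le2$, $t>1$ and $\delta=\epsilon+M^2$.

\medskip\noindent\textbf{Step 1.} \emph{The residual part.}
By \eqref{H}, $|\nabla^j\partial_a\partial_bH(\tau)|\lesssim\tau^{-1-j}G_\tau$ for $j\le2$. In \eqref{re}, let $\nabla^k$ fall on $H$ when $s\le t/2$ and on $\bR_{ab}$ when $s>t/2$. Either choice gains $t^{-k}$, so \eqref{Rest} and \eqref{semi} give
\begin{equation}\label{reest}
|\nabla^kE_{re}|\lesssim\delta\,t^{-k}G_t\int_1^t\frac{|\sin(t-s)|}{t-s}\,ds\lesssim\delta\,t^{1-k}r^{-4}\log t.
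\end{equation}

\noindent\textbf{Step 2.} \emph{The singular part.}
We first bound the sources. We have $|\nabla E(s)|+s|\nabla^2E(s)|\lesssim Ms^{-3/4}G_s$. In the integral in \eqref{dens}, let all derivatives fall on $G_{t-s}$, except that one falls on $E$ when $k=2$ and $s>t/2$. By \eqref{semi} the integrand is $O(Mt^{1-k}s^{-3/4}G_t)$. Hence
\begin{equation}\label{rho}
|\nabla^k\rho|\lesssim(\epsilon+M)\,t^{5/4-k}G_t.
\end{equation}
Together with $|\nabla^jE|\le Mt^{1/4-j}r^{-3}$ and the definition of $[f_0]$, this gives
\begin{equation}\label{sources}
|\nabla^k(E\rho)|\lesssim\delta\,t^{5/2-k}r^{-7}\le\delta\,r^{-9/2-k},\qquad|\nabla^kJ_a|\lesssim\epsilon\jb x^{-6}.
\end{equation}
In particular $E\rho$ is integrable on $[1,\infty)\times\R^3$.

Fix the point $(t,x)$, and with it $r$. Take $\chi\in C_c^\infty(\R^4)$ equal to $1$ near $0$ and supported in the ball of radius $1/2$. In \eqref{sing} write $H=H^{near}+H^{far}$, where $H^{near}=\chi(\cdot/r)H$.

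For $H^{far}$, put $\nabla^k$ on the kernel and use $|\nabla_{\tau,y}^jH^{far}|\lesssim r^{-2-j}$. In the first term of \eqref{sing}, the condition $\int J_0=0$ lets us subtract the value of the kernel at $x$, which gains one more derivative. The contribution to $|\nabla^kE_{sing}(t,x)|$ is at most a constant times
\[
r^{-3-k}\Big(\big\||y|J_0\big\|_{L^1}+\|J\|_{L^1}+\|E\rho\|_{L^1_{t,x}}\Big)\lesssim\delta\,r^{-3-k}.
\]

For $H^{near}$, put $\nabla^k$ on the sources. They are evaluated only at points with $|(s,y)|\ge r/2$, where $s=1$ in the case of $J_a$. By \eqref{H}, \eqref{sources} and $|\sin\tau|\le\min(1,\tau)$, the contribution is at most a constant times
\[
\epsilon\,r^{-6}\int_{|z|\le r}\frac{dz}{|z|^2}+\delta\,r^{-9/2-k}\iint_{|(\tau,z)|\le r}\frac{d\tau dz}{|(\tau,z)|^3}\lesssim\delta\,r^{-3-k}.
\]
Thus $|\nabla^kE_{sing}|\lesssim\delta r^{-3-k}$. Adding \eqref{reest} proves \eqref{Nest}.
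\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1.} \emph{A difference estimate.}
Let $E\in\mathcal X$ with $M\le M_0$. Let $\tilde E$ be a continuous field bounded in $L^2\cap W^{1,\infty}$ on $[1,T]$, and let $\tilde f,\tilde\rho$ correspond to $\tilde E$ and the same datum $f_0$. The constants $C_T$ depend only on $T$ and $\sup|\tilde E|$. We have
\[
(\partial_t+v\cdot\nabla_x+\tilde E\cdot\nabla_v)(f-\tilde f)=-(E-\tilde E)\cdot\nabla_v(\mu+f),
\]
and $|\nabla_v(\mu+f)|\lesssim t\jb v^{-5}$ by \eqref{fest}. The flow of $\tilde E$ preserves Lebesgue measure and changes velocities by at most $C_T$. Since $\jb v^{-2}\in L^2(\R^3)$, integration along this flow gives
\[
\Big\|\int v(f-\tilde f)(t)\,dv\Big\|_{L^2_x}\lesssim\|\jb v^3(f-\tilde f)(t)\|_{L^2_{x,v}}\le C_T\int_1^t\|(E-\tilde E)(s)\|_{L^2}\,ds.
\]
Now $\partial_t(\rho-\tilde\rho)=-\dv\int v(f-\tilde f)\,dv$, and $\nabla\Delta^{-1}\dv$ is bounded on $L^2$. Therefore
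\begin{equation}\label{diff}
\|\nabla\Delta^{-1}(\rho-\tilde\rho)(t)\|_{L^2}\le C_T\int_1^t\|(E-\tilde E)(s)\|_{L^2}\,ds,\qquad t\le T.
\end{equation}
If also $\tilde E\in\mathcal X$ and $\|\tilde E\|\le M_0$, then $\N(E)-\N(\tilde E)$ obeys the same bound, by \eqref{dens} and \eqref{Ndef}.

\medskip\noindent\textbf{Step 2.} \emph{Existence, uniqueness and decay.}
By \eqref{Nest}, $\|\N(E)\|\le C_1(\epsilon+M^2)$ for an absolute $C_1$. So for small $\epsilon_0$ the ball $\|E\|\le2C_1\epsilon$ is invariant under $\N$. The iterates $E^0=0$, $E^{n+1}=\N(E^n)$ then satisfy
\begin{equation}\label{iter}
|E^n|_*\lesssim\epsilon(1+\log t),\qquad\sup_{t\le T}\|(E^{n+1}-E^n)(t)\|_{L^2}\lesssim\frac{(C_TT)^n}{n!}.
\end{equation}
They converge in $L^\infty([1,T];L^2)$ to a field $E$. By interpolation, $E^n$ and $\nabla E^n$ converge uniformly on $[1,T]\times\R^3$. Let $f\in C^1$ and $\rho$ correspond to $E$. Using \eqref{diff} for the pair $(E^n,E)$, we pass to the limit in \eqref{fixed} and find $E=\nabla\Delta^{-1}\rho$. So $f$ is a global solution.

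The bound \eqref{rho} for the iterates shows that $\Delta E=\nabla\rho$ is bounded in $W^{1,\infty}$ for $t\le T$. The classical interior estimate $\|u\|_{C^{2,1/2}(B_1)}\lesssim\|u\|_{L^\infty(B_2)}+\|\Delta u\|_{C^{0,1/2}(B_2)}$, see \cite[Chapter 4]{GT}, then bounds $E(t)$ in $C^{2,1/2}$. Hence $\nabla^2E$ is continuous, and $E\in\mathcal X$ inherits the first bound in \eqref{iter}. This is \eqref{decay}. Uniqueness follows from \eqref{diff} and Gronwall's lemma.

\medskip\noindent\textbf{Step 3.} \emph{Scattering.}
Let $g(t,x,v)=f(t,x+(t-1)v,v)$. Its gradients in $x$ and $v$ are the values of $\nabla_xf=t^{-1}(\Gamma-\nabla_v)f$ and $(\Gamma-\nabla_x)f$. By \eqref{fest}, $g(t)$ is bounded in $C^{0,1}_{x,v}$ uniformly in $t$. Moreover
\begin{equation}\label{dtg}
\partial_tg=-\big(E\cdot\nabla_v(\mu+f)\big)(t,x+(t-1)v,v),\qquad\text{so}\qquad
\jb v^5|\partial_tg|\lesssim\frac{\epsilon\,t(1+\log t)}{|(t,x+(t-1)v)|^3}.
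\end{equation}
Thus $g(t)$ converges uniformly to some $f_\infty\in C^{0,1}_{x,v}$. Integrating over $[t,\infty)$ and returning to the original time gives \eqref{scat}.

Finally, \eqref{decay2} is immediate from \eqref{decay}. For \eqref{scat2}, bound the integrand in \eqref{scat} by $C_{\kappa_0}\jb s\jb{s,x+sv}^{-3+\kappa_0}$ and substitute $s=\tau-t$. Then $\tau\ge2t$, so that $\tau/2\le s\le\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moments}]
Throughout, $t$ is fixed and $0\le k\le2$. Put $\ell_s=|(s,x_s)|\ge s$, and note that $\Gamma x_s=sI$ and $\Gamma v=I$.

\medskip\noindent\textbf{Step 1.} \emph{Estimates for the characteristics.}
Since $|E(s)|\le Ms^{-11/4}$, we have $|Y_s|+|W_s|\le1/2$ when $M_0$ is small. So $|(s,y)|\sim\ell_s$ for $y$ on the segment from $x_s$ to $X_s$. At such points,
\begin{equation}\label{Epath}
s^k|\nabla^kE(s,y)|\lesssim M\ell_s^{-11/4},\qquad|\nabla E(s,y)|+s|\nabla^2E(s,y)|\lesssim Ms^{-3/4}G_s(x_s).
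\end{equation}
We claim that
\begin{align}
|\Gamma^kY_s|&\lesssim Ms^{-3/4}\jb v^{-1},\label{Y1}\\
|Y_s|+|\nabla_vY_s|&\lesssim M(t-s)s^{-7/4}\jb v^{-1},\label{Y2}\\
|\Gamma^kW_1|+t^{-1}|\nabla_vW_1|&\lesssim M\int_1^t\ell_s^{-11/4}ds\lesssim M\jb v^{-1}.\label{W}
\end{align}

Suppose that $|\Gamma Y_\tau|+|\Gamma^2Y_\tau|\le1$ for $\tau\in[s,t]$. The chain rule and \eqref{Epath} give $|\Gamma^k[E(\tau,X_\tau)]|\lesssim M\ell_\tau^{-11/4}$ on this interval. By \eqref{YW} and Lemma \ref{line},
\[
|\Gamma^kY_s|\lesssim M\int_s^t\ell_\tau^{-7/4}d\tau\lesssim Ms^{-3/4}\jb v^{-1}.
\]
For small $M_0$ this improves the supposition. As $Y_t=0$, continuity in $s$ extends it to $[1,t]$. This proves \eqref{Y1} and, by \eqref{YW} and Lemma \ref{line} again, the bounds for $Y_s$ in \eqref{Y2} and for $\Gamma^kW_1$ in \eqref{W}.

Next let $m=\sup_{1\le s<t}|\nabla_vY_s|/(t-s)$, which is finite by \eqref{YW}. Then
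\[
|\nabla_v[E(\tau,X_\tau)]|\lesssim M(1+m)\,\frac{t-\tau}{\tau}\,\ell_\tau^{-11/4}.
\]
Inserting this in \eqref{YW} gives the two bounds involving $\nabla_v$, with an extra factor $1+m$. In particular $m\lesssim M(1+m)$. Hence $m\le1$, and the claim follows.

\medskip\noindent\textbf{Step 2.} \emph{Pointwise bounds.}
By Step 1, $\Gamma(X_1,V_1)$, $\Gamma^2(X_1,V_1)$ and $t^{-1}\nabla_v(X_1,V_1)$ are bounded. Therefore
\begin{equation}\label{F1}
|\Gamma^kF_1|+t^{-1}|\nabla_vF_1|\lesssim\epsilon\jb{x-(t-1)v,v}^{-10}\lesssim\epsilon\jb v^{-6}G_1(x-(t-1)v).
\end{equation}
We have $f-F_1=\int_0^1W_1\cdot\nabla\mu(v+\lambda W_1)\,d\lambda$ and $|\nabla^j\mu|\lesssim\jb v^{-4-j}$. So \eqref{W} gives \eqref{fest} for $f$. The bound for $F$ follows, because $|\Gamma^k(F-f)|\lesssim M\jb v^{-5}\int_1^t\ell_s^{-11/4}ds$.

For $F_2$, use \eqref{W} and the Cauchy--Schwarz inequality with $\int_1^\infty s^{-5/4}ds<\infty$:
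\begin{equation}\label{F2}
\jb v^6|\Gamma^kF_2|\lesssim M^2\Big(\int_1^t\ell_s^{-11/4}ds\Big)^2\lesssim M^2\int_1^ts^{5/4}\ell_s^{-11/2}ds\lesssim M^2\int_1^ts^{-5/4}G_s(x_s)\,ds.
\end{equation}

For $F_3$, recall that $\Gamma X_s=sI+\Gamma Y_s$ and $\Gamma^2X_s=\Gamma^2Y_s$. By \eqref{Epath} and \eqref{Y1},
\[
\Gamma^k\big[E(s,x_s)-E(s,X_s)\big]=s^k\big[\nabla^kE(s,x_s)-\nabla^kE(s,X_s)\big]+O\big(M^2s^{-3/2}\jb v^{-1}G_s(x_s)\big).
\]
When $k\le1$, the mean value theorem and the same two estimates absorb the first term on the right into the error. Hence
\begin{equation}\label{F3}
\begin{aligned}
\Gamma^kF_3&=\mathbf 1_{k=2}\,\partial_i\mu(v)\int_1^ts^2\big[\nabla^2E_i(s,x_s)-\nabla^2E_i(s,X_s)\big]ds\\
&\qquad+O\Big(M^2\jb v^{-6}\int_1^ts^{-3/2}G_s(x_s)\,ds\Big).
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Step 3.} \emph{Integration in $v$.}
By \eqref{fest}, the functions $\Gamma^k(v_av_bF)$ are $O(\jb v^{-4})$, and they are continuous. Since $v$-derivatives integrate to zero (insert a cut-off in $v$ and remove it),
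\[
(t\nabla_x)^k\bR_{ab}=\int\Gamma^k(v_av_bF)\,dv,
\]
and this function is continuous. Expand by the Leibniz rule and note that $\jb v^2\jb v^{-6}=\pi^2\mu(v)$. By the semigroup law \eqref{semi}, the terms \eqref{F1} and \eqref{F2} and the error in \eqref{F3} contribute $O((\epsilon+M^2)G_t(x))$.

Only the first term of \eqref{F3} remains. Its contribution is a sum of integrals $\int_1^tI_s\,ds$, with
\[
I_s=\int\psi(v)\big[u(x_s)-u(X_s)\big]dv,
\]
where $\psi=v_av_b\partial_i\mu$ and $u$ is a component of $s^2\nabla^2E(s)$. Here $|\psi|+|\nabla\psi|\lesssim\jb v^{-3}$ and $|u(X_s)|\lesssim Ms^{1/4}G_s(x_s)$. For $s<t$ let $\Phi(v)=v-Y_s/(t-s)$, so that $X_s=x-(t-s)\Phi(v)$. By \eqref{Y2},
\[
|\Phi-v|+|\nabla_v\Phi-I|\lesssim Ms^{-7/4}\jb v^{-1},
\]
so $\Phi$ is a diffeomorphism of $\R^3$ with positive Jacobian. Substitute $\Phi(v)$ for $v$ in $\int\psi(v)u(x_s)\,dv$. This gives
\[
|I_s|=\Big|\int\big[\psi(\Phi)\det\nabla_v\Phi-\psi(v)\big]u(X_s)\,dv\Big|\lesssim M^2s^{-3/2}\int G_s(x_s)\mu(v)\,dv=M^2s^{-3/2}G_t(x).
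\]
Integration in $s$ proves \eqref{Rest}.
\end{proof}

\section{Appendix}

The first lemma supplies the factor $\jb v^{-1}$ used above.

\begin{lemma}[Integrals along lines]\label{line}
For $p>1$, $s>0$ and $z,v\in\R^3$,
\[
\int_s^\infty|(\tau,z+\tau v)|^{-p}\,d\tau\lesssim_ps^{1-p}\jb v^{-1}.
\]
\end{lemma}

\begin{proof}
If $|v|\le1$, bound the integrand by $\tau^{-p}$. Otherwise use $|z+\tau v|\ge|v||\tau-\tau_0|$ with $\tau_0=-z\cdot v/|v|^2$. The integral is then at most $\int_\R(s^2+|v|^2\sigma^2)^{-p/2}d\sigma=C_ps^{1-p}/|v|$.
\end{proof}

The second lemma is not used in the proof. It explains the factor $\jb\tau$ in \eqref{scat2}. We return to the original time, with data at $t=0$.

\begin{lemma}[The scattering bound near $t=0$]\label{endpoint}
Let $\kappa_0\in(0,1)$. There are arbitrarily small data as in Theorem \ref{main} for which no function $f_\infty$ satisfies \eqref{scat2} with $\tau$ in place of the factor $\jb\tau$ and a constant independent of $t>0$, $x$ and $v$.
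\end{lemma}

\begin{proof}
Take $f_0=\eta\,(\varphi(x)-8\varphi(2x))\varphi(v)$, with $0\le\varphi\in C_c^\infty$ nonzero and $\eta>0$ small. Then $\iint f_0=0$, and $U=(-\Delta)^{-1}\rho(0,\cdot)$ satisfies $U(0)\ne0$.

Suppose that the modified bound holds. Letting $t\to\infty$ shows that $f_\infty$ is the function in Theorem \ref{main}. Take $x=0$ and $v=\lambda\omega$, with $|\omega|=1$ and $\lambda\ge1$, and let $t\to0$. Since $\int_0^\infty\tau\jb{\tau,\tau v}^{-3+\kappa_0}d\tau=C_{\kappa_0}\jb v^{-2}$, we get $(f_\infty-f_0)(0,\lambda\omega)=O(\lambda^{-7})$. On the other hand, by \eqref{dtg},
\[
\lambda^6(f_\infty-f_0)(0,\lambda\omega)=-\int_0^\infty E(\sigma/\lambda,\sigma\omega)\cdot\lambda^5\nabla_v(\mu+f)(\sigma/\lambda,\sigma\omega,\lambda\omega)\,d\sigma.
\]
As $\lambda\to\infty$ we have $\lambda^5\nabla\mu(\lambda\omega)\to-4\omega/\pi^2$, while $\lambda^5|\nabla_vf|\lesssim\jb\sigma/\lambda$ by \eqref{fest}. By \eqref{decay} and dominated convergence, the right side tends to
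\[
\frac4{\pi^2}\int_0^\infty E(0,\sigma\omega)\cdot\omega\,d\sigma=\frac4{\pi^2}U(0)\ne0,
\]
which is a contradiction.
\end{proof}

\end{document}
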